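\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Saturation Theorem\\ for Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the saturation theorem of Szarek and
Tomczak-Jaegermann: any normed space of dimension at most
$c\min\{m/\sqrt n,\ m^2/(n\log n)\}$ sits, isometrically and
$1$-complemented, in all quotients of dimension at least $m$ of a suitable
$n$-dimensional space. The proof estimates one random seminorm on symmetric
matrices. Its only ingredients are John's theorem, a volumetric net and an
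exponential moment on the sphere.
\end{abstract}

\section{Introduction}

How much regularity can a finite dimensional normed space gain on passing to a
large quotient? If a further passage to a subspace is allowed, Milman's theorem
\cite{M1} produces a nearly Euclidean space of proportional dimension. In his
1986 ICM lecture \cite{M2}, Milman asked whether a quotient alone can at least
be made to have bounded cotype~$2$ constant. Szarek and Tomczak-Jaegermann
\cite{ST1} showed that it cannot. They found that any prescribed space $W$ of
dimension up to $c\sqrt n$ can be made to survive in every quotient of
dimension at least $n/2$ of an $n$-dimensional space. They called this
phenomenon \emph{saturation}.

Their example is a random quotient of an $\ell_1$-sum of $N$ copies of $W$,
analyzed by the method of Gluskin \cite{G}. A copy survives in a given quotient
if it interacts weakly with all the other copies, and the difficulty is that
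these $N$ events are dependent. In \cite{ST1} they are decoupled by a
combinatorial lemma and a union bound over subsets of copies. The conditional
probabilities are then estimated through mean widths and a shrinking lemma,
which rests on the Chevet--Gordon and Gaussian isoperimetric inequalities. A
perturbation argument and an entropy bound for the Grassmannian complete the
proof. The sequel \cite{ST2} adapts this scheme to $\ell_q$-sums, and recovers
the theorem up to a logarithmic factor. We know of no other proof.

We keep the construction of \cite{ST1}, with random isometries in place of
Gaussian blocks, and we keep its Euclidean criterion for a copy to survive. The
analysis is replaced by two observations.
\begin{itemize}
\item The interactions of a copy with the \emph{earlier} copies can be
estimated by exposing the copies one at a time. Reversing their order deals
with the later ones. So no decoupling lemma or exceptional set is needed.
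\item The largest interaction of each copy, summed over the copies, is a
\emph{seminorm} of the projection that defines the quotient. So a net of
constant mesh suffices, and no perturbation of quotient maps is needed.
\end{itemize}
The tools behind these observations are standard. Splitting a double array
along the diagonal to expose variables in order is familiar from
$U$-statistics (cf.\ \cite{dG}). Lemma~\ref{net} is a form of the usual net
argument for norms of matrices (cf.\ \cite[\S4.4]{V}); a related successive
approximation of orthogonal projections appears in recent work of Huang and
Tikhomirov \cite{HT}. Lemma~\ref{sphere} is an easy case of concentration on
the sphere (cf.\ \cite{MS}). Both lemmas are proved below.

Section~\ref{results} states the results, and Section~\ref{main} proves the
saturation theorem. Section~\ref{cotype} deduces a version for spaces of finite
cotype from the same estimate. The Appendix contains the proof of
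Lemma~\ref{sphere}.

All spaces are real. We write $B_E$ for the unit ball of $E$, $|\cdot|$ for the
Euclidean norm and $B_2^k$ for the Euclidean ball of $\R^k$. The norm $\|A\|$ of
a matrix is its Euclidean operator norm, and $\tau(A)=\frac1n\tr A$ for an
$n\times n$ matrix $A$. Logarithms are natural. We refer to \cite{T} for
cotype, and for John's theorem: every $k$-dimensional normed space $W$ can be
identified with $\R^k$ so that
\begin{equation}\label{john}
k^{-1/2}B_2^k\subset B_W\subset B_2^k .
\end{equation}

\section{Description of results}\label{results}

Throughout, $c=10^{-6}$. The following is the main theorem of \cite{ST1}
(Theorem~2.1 there), with an explicit constant.

\begin{thm}\label{sat}
Let $n\ge2$ and $1\le m\le n$ be integers, and let $W$ be a normed space with
\[
\dim W\le c\,\min\Bigl\{\frac{m}{\sqrt n},\ \frac{m^2}{n\log n}\Bigr\}.
\]
Then there is a normed space $X$ of dimension $n$ such that each quotient of
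$X$ of dimension at least $m$ has a $1$-complemented subspace isometric to~$W$.
\end{thm}

The statement in \cite{ST1} also assumes $m\ge\sqrt{n\log n}$, which is
automatic unless $W=\{0\}$. For $m\approx n/2$ and $W=\ell_\infty^k$ with $k$
of order $\sqrt n$, all the quotients in question have cotype~$2$ constant at
least of order $n^{1/4}$. This is the answer given in \cite{ST1} to Milman's
question.

By duality one can saturate subspaces instead of quotients, and then the cotype
of the ambient space can be controlled as well.

\begin{thm}\label{satq}
Let $4<q<\infty$ and $\beta=(q+2)/(2q-2)$. Let $n\ge2$ and $1\le m\le n$ be
integers, and let $V$ be a normed space with
\[
\dim V\le c\,\min\Bigl\{\frac{m}{n^{\beta}},\
\frac{m^2}{n^{2\beta}\log n}\Bigr\}.
\]
Then there is a normed space $Y$ of dimension $n$ such that each subspace of
$Y$ of dimension at least $m$ has a $1$-complemented subspace isometric to $V$.
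Moreover, the cotype $q$ constants satisfy $C_q(Y)\le a_q\,C_q(V)$, where $a_q$
depends only on $q$.
\end{thm}

This is Proposition~4.1 of \cite{ST1} with smaller logarithmic losses. The
range $2<q\le4$, for which almost isometric copies are obtained in \cite{ST2},
is not considered here.

\section{The main construction}\label{main}

Both theorems follow from a statement about Euclidean spaces.

\begin{prop}\label{key}
Let $k,m,n,N$ be positive integers with $m\le n$. Put
\[
L=k+\log N+\frac{mn}{N},\qquad \eta=\frac{160\sqrt{nL}}{m},
\]
and suppose that $\eta\le1$. Then there are linear isometries
$T_1,\dots,T_N:\ell_2^k\to\ell_2^n$, whose ranges span $\R^n$, with the
following property. For every subspace $H\subset\R^n$ of codimension at least
$m$ there are an index $j$ and a linear map $R:\R^n\to\R^k$ such that
\begin{equation}\label{R}
R|_H=0,\qquad RT_j=I_k,\qquad \|RT_i\|\le\eta\quad\text{for all } i\ne j .
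\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{sat}]
We may assume that $k=\dim W\ge1$ and that \eqref{john} holds. Take $N=n^2$.
Then $L\le 2k+2\log n$, so $kL\le4c\,m^2/n$ by hypothesis. Hence
$\eta\le k^{-1/2}$. With $T_i$ as in the Proposition, let $X$ be $\R^n$ with
unit ball
\[
B_X=\conv\bigl(T_1B_W\cup\dots\cup T_NB_W\bigr).
\]
Let $\pi:X\to X/H$ be a quotient map with $\dim X/H\ge m$, and take $j$ and $R$
from \eqref{R}. We have $RT_jB_W=B_W$, and
$RT_iB_W\subset\eta B_2^k\subset B_W$ for $i\ne j$. Thus $R:X\to W$ is a
contraction. It vanishes on $H$, so $R=\tilde R\pi$ for a contraction
$\tilde R:X/H\to W$. The map $J=\pi T_j:W\to X/H$ is also a contraction, and
$\tilde RJ$ is the identity of $W$. Therefore $J$ is an isometric embedding,
and $J\tilde R$ is a projection of norm one onto its range.
\end{proof}

The proof of the Proposition uses two lemmas. Call a map $\psi$ between vector
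spaces \emph{quadratic} if $\psi(x)=b(x,x)$ for a symmetric bilinear map $b$.

\begin{lemma}\label{net}
The unit ball of a $d$-dimensional normed space $E$ contains a set $\cN$ of at
most $17^d$ points such that
\[
\sup_{x\in B_E}p(\psi(x))\le2\max_{x\in\cN}p(\psi(x))
\]
for every quadratic map $\psi$ on $E$ and every seminorm $p$ on its target
space.
\end{lemma}

\begin{proof}
Let $\cN$ be a maximal $\frac18$-separated subset of $B_E$. Comparison of
volumes shows that it has at most $17^d$ points. Let $S<\infty$ be the supremum
on the left. Given $x\in B_E$, choose $x'\in\cN$ within $\frac18$ of $x$. Then
$u=8(x-x')$ and $v=(x+x')/2$ lie in $B_E$, and
\[
\psi(x)-\psi(x')=\tfrac14\,b(u,v)
=\tfrac14\Bigl(\psi\bigl(\tfrac{u+v}2\bigr)-\psi\bigl(\tfrac{u-v}2\bigr)\Bigr).
\]
So $p(\psi(x))\le p(\psi(x'))+S/2$. Now take the supremum over $x$.
\end{proof}

\begin{lemma}\label{sphere}
Let $\theta$ be uniformly distributed on $S^{n-1}$. Let
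$f(\theta)=\langle v,\theta\rangle$ with $|v|\le1$, or
$f(\theta)=\langle A\theta,\theta\rangle-\tau(A)$ with $A$ symmetric and
$\|A\|\le1$. Then $\E\, e^{snf(\theta)}\le e^{2s^2n}$ whenever $|s|\le1/8$.
\end{lemma}

This is a direct Gaussian computation, given in the Appendix.

\begin{proof}[Proof of Proposition~\ref{key}]
Set $s=\sqrt{L/n}$. The assumption $\eta\le1$ says that $L\le m^2/(160^2n)$,
which gives $s\le1/8$ and $k\le n\le N$. Let $T_1,\dots,T_N$ be independent,
each formed by the first $k$ columns of a Haar distributed orthogonal
$n\times n$ matrix. Thus $T_jx$ is distributed as $|x|\theta$ for each
$x\in\R^k$. Since $N\ge n$, the ranges span $\R^n$ almost surely.

For a symmetric $n\times n$ matrix $A$, define
\[
D_{ij}(A)=T_j^*AT_i-\delta_{ij}\,\tau(A)I_k,\qquad
p(A)=\sum_{j=1}^N\max_{i\le j}\|D_{ij}(A)\| .
\]
Each $D_{ij}$ is linear in $A$, so $p$ is a random seminorm.

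\medskip\noindent\emph{Step I. A single matrix.}
Fix a symmetric $A$ with $\|A\|\le1$ and an index $j$, and freeze
$T_1,\dots,T_{j-1}$. We have
\begin{align*}
\|D_{ij}(A)\|&=\sup_{|x|,|y|\le1}\bigl|\langle AT_ix,T_jy\rangle\bigr|
\qquad(i<j),\\
\|D_{jj}(A)\|&=\sup_{|x|\le1}
\bigl|\langle AT_jx,T_jx\rangle-\tau(A)|x|^2\bigr| ,
\end{align*}
the latter because $D_{jj}(A)$ is symmetric. Inside the absolute values are
quadratic forms on $\ell_2^k\oplus_\infty\ell_2^k$ and on $\ell_2^k$,
respectively. By Lemma~\ref{net},
$\max_{i\le j}\|D_{ij}(A)\|\le2\max\xi$, where $\xi$ runs over the values of
these forms at the net points, taken with both signs. There are at most
$2N\,17^{2k}$ such variables $\xi$. As a function of $T_j$, each is distributed
as $tf(\theta)$, with $|t|\le1$ and $f$ as in Lemma~\ref{sphere}. Write $\E_j$
for the expectation in $T_j$. Since $s^2n=L$, that lemma gives
\[
\E_j\exp\Bigl(\frac{sn}2\max_{i\le j}\|D_{ij}(A)\|\Bigr)
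\le\sum_\xi\E_j\,e^{sn\xi}\le 2N\,17^{2k}e^{2L}.
\]
The $j$-th term of $p(A)$ involves only $T_1,\dots,T_j$. Integrating in the
order $T_N,T_{N-1},\dots,T_1$, we obtain
\begin{equation}\label{one}
\E\,e^{sn\,p(A)/2}\le\bigl(2N\,17^{2k}e^{2L}\bigr)^N .
\end{equation}

\medskip\noindent\emph{Step II. All projections at once.}
Let $E$ be the space of $n\times m$ matrices with the operator norm, and put
$\Phi=\sup_{U\in B_E}p(UU^*)$. The map $U\mapsto UU^*$ is quadratic. So
Lemma~\ref{net} gives $\Phi\le2\max_{U\in\cN}p(UU^*)$ for a nonrandom set
$\cN\subset B_E$ of at most $17^{mn}$ points. By \eqref{one} and the inequality
$2\cdot17^2<e^7$,
\[
\E\,e^{sn\Phi/4}\le\bigl(17^{mn/N}\cdot2N\,17^{2k}e^{2L}\bigr)^N\le e^{9LN}.
\]
Markov's inequality now yields $\pp(\Phi>40sN)\le e^{-LN}$.

\medskip\noindent\emph{Step III. Reversing the order.}
Define $p'$ and $\Phi'$ in the same way as $p$ and $\Phi$, with
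$\max_{i\ge j}$ in place of $\max_{i\le j}$. This amounts to listing
$T_1,\dots,T_N$ backwards, so $\Phi'$ has the same distribution as $\Phi$.
Hence, with probability at least $1-2e^{-LN}>0$, the ranges of the $T_i$ span
$\R^n$ and $\Phi+\Phi'\le80sN$. Fix such $T_1,\dots,T_N$.

Given $H$, let $Q$ be the orthogonal projection onto an $m$-dimensional
subspace of $H^\perp$. Then $\tau(Q)=m/n$, and $Q=UU^*$ for some $U\in B_E$.
Consequently
\[
\sum_{j=1}^N\max_{1\le i\le N}\|D_{ij}(Q)\|\le p(Q)+p'(Q)\le80sN .
\]
So there is an index $j$ with
\[
\|D_{ij}(Q)\|\le80s=\eta\,\frac m{2n}\qquad\text{for all } i .
\]
The case $i=j$ shows that $M=T_j^*QT_j$ is within $\frac m{2n}$ of
$\frac mnI_k$. Thus $M$ is invertible and $\|M^{-1}\|\le2n/m$. Put
$R=M^{-1}T_j^*Q$. Then $R|_H=0$ and $RT_j=I_k$, while for $i\neq j$ we have
$\|RT_i\|=\|M^{-1}D_{ij}(Q)\|\le\eta$.
\end{proof}

\noindent{\bf Remark.}
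The space $X$ is a quotient of $\ell_1^N(W)$. The same isometries serve for all
$W$ of dimension $k$, and a random choice succeeds with probability at least
$1-2e^{-n}$. One may also use any $N\ge2$ for which
\[
k\le c\,\min\Bigl\{\frac m{\sqrt n},\ \frac{m^2}{n\log N},\
\frac{mN}{n^2}\Bigr\},
\]
since then $kL\le3c\,m^2/n$ and again $\eta\le k^{-1/2}$. This contains the
more technical Proposition~3.1 of \cite{ST1}, and removes a factor $\log n$
from the denominator of its third term.

\section{Saturation with finite cotype}\label{cotype}

As in \cite[\S4]{ST1}, we use $\ell_q^N(V)$ to control the cotype, and absorb
the resulting factor $N^{1/q}$ into $\eta$.

\begin{proof}[Proof of Theorem~\ref{satq}]
Assume that $k=\dim V\ge1$ and that $V$ is in the position \eqref{john}. Take
$N=\lceil n^{1+\beta}\rceil$. As $\beta<1$, we have $N\le n^2$. Hence
$L\le k+2\log n+m/n^\beta$, and $kL\le4c\,m^2/n^{2\beta}$ by hypothesis. Also
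$nN^{2/q}\le2n^{2\beta}$, because $2(1+\beta)/q=2\beta-1$. Together these give
$kN^{2/q}\eta^2\le160^2\cdot8c<1$, and so
\begin{equation}\label{etaq}
\sqrt k\,\eta\le N^{-1/q}.
\end{equation}
With $T_i$ as in Proposition~\ref{key}, let $Y$ be $\R^n$ with the norm
\[
\|y\|_Y=\max\Bigl\{\max_i\|T_i^*y\|_V,\ \
\frac12\Bigl(\sum_i\|T_i^*y\|_V^q\Bigr)^{1/q}\Bigr\}.
\]
The first term will make the copies of $V$ exactly isometric. The space $Y$ is
$2$-isomorphic to a subspace of $\ell_q^N(V)$. The cotype $q$ constant of
$\ell_q^N(V)$ is at most $C_q(V)$ times a function of $q$
(see \cite[\S4]{T}), which gives the required bound on $C_q(Y)$.

Let $F\subset Y$ have dimension at least $m$, and apply \eqref{R} to
$H=F^\perp$. Then $R^*$ maps $V$ into $F$, and $T_j^*R^*=I_k$. By \eqref{john}
and \eqref{etaq},
\[
\|T_i^*R^*v\|_V\le N^{-1/q}\|v\|_V\qquad(i\ne j,\ v\in V).
\]
For $y=R^*v$, the first term in the definition of $\|y\|_Y$ therefore equals
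$\|v\|_V$, and the second is at most $2^{1/q-1}\|v\|_V$. So $R^*$ embeds $V$
isometrically into $F$. Since $T_j^*:Y\to V$ is a contraction, $R^*T_j^*$ is a
projection of norm one onto $R^*V$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{sphere}]
Write a standard Gaussian vector in $\R^n$ as $g=\rho\theta$, where $\rho=|g|$
is independent of $\theta$ and $\E\rho^2=n$. In both cases we apply Jensen's
inequality to the variable $\rho^2$.

In the linear case, symmetry and the convexity of $t\mapsto\cosh(a\sqrt t)$ on
$[0,\infty)$ give
\[
\E\,e^{sn\langle v,\theta\rangle}=\E\cosh\bigl(sn\langle v,\theta\rangle\bigr)
\le\E\cosh\bigl(s\sqrt n\,\langle v,g\rangle\bigr)=e^{s^2n|v|^2/2}.
\]
In the quadratic case, the eigenvalues $\lambda_1,\dots,\lambda_n$ of
$B=A-\tau(A)I_n$ satisfy $|\lambda_r|\le2$, $\sum\lambda_r=0$ and
$\sum\lambda_r^2\le\tr A^2\le n$. Since $-\log(1-u)\le u+u^2$ for $|u|\le1/2$,
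\[
\E\,e^{sn\langle B\theta,\theta\rangle}\le\E\,e^{s\langle Bg,g\rangle}
=\prod_{r=1}^n(1-2s\lambda_r)^{-1/2}
\le e^{\sum_r(s\lambda_r+2s^2\lambda_r^2)}\le e^{2s^2n}.\qedhere
\]
\end{proof}

\end{document}
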